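\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand\qq{{\mathbb{Q}}}
\newcommand\TT{{\widehat{T}}}
\newcommand\wotimes{\mathbin{\widehat{\otimes}}}
\newcommand\std{{\rm std}}
\newcommand\alt{{\rm alt}}

\begin{document}

\title{The Turaev cobracket in genus 0\\ by counting crossings of semicircles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive Kawazumi's Bernoulli number formula for the Turaev cobracket on a
genus 0 compact surface directly from the definition, by counting the double
points of one curve made of semicircles. Two signs in the printed formula
are corrected.
\end{abstract}

\begin{center}
{\bf Introduction}
\end{center}

Free loops on an oriented surface carry two basic operations. The Goldman
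bracket \cite{Go} records how two loops meet, and the Turaev cobracket
$\delta$ \cite{T78,T91} records how one loop meets itself. A group-like
expansion of the fundamental group turns both into operations on cyclic
tensors, and one asks for explicit formulas. For a compact surface of genus
$0$ and the standard expansion, which sends each standard generator to an
exponential, Kawazumi \cite{K} gave such a formula for $\delta$. It involves
the Bernoulli numbers $B_{2q}$, defined by
$$
\frac{z}{1-e^{-z}} = 1+\frac z2+\sum_{q=1}^\infty\frac{B_{2q}}{(2q)!}z^{2q}
= 1+\frac z2+\frac{z^2}{12}-\cdots.
$$

The proof in \cite{K} embeds the surface in one of positive genus, chooses
symplectic expansions, applies the Massuyeau--Turaev description of the
homotopy intersection form \cite{MT}, and inverts a
Baker--Campbell--Hausdorff series for a contraction product. The outcome is
inserted, with a formula of Fukuhara, Kawazumi and Kuno \cite{FKK}, into the
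product formula \cite{KK2} for a based version $\mu$ of $\delta$. Alekseev,
Kawazumi, Kuno and Naef \cite{AKKN} later treated the standard expansion
without leaving genus $0$. They work with a double bracket and its product
rules, and express the cobracket as a non-commutative divergence. For other
expansions, under which $\delta$ reduces to its lowest degree term, see
\cite{M,AKKN,AN}.

The proof given here uses no intersection form or double bracket, no product
formula, and no previously known value of $\mu$. We draw a positive word in
the generators as a chain of semicircles, so that its double points are read
off from the order of finitely many real numbers. For a product of powers of
generators the resulting sum telescopes, up to a geometric series. By
continuity the powers may then be replaced by logarithms, and the geometric
series becomes the generating function of the Bernoulli numbers. The only
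results quoted are those needed to define the tensorial descriptions.

Two ideas come from earlier work. Computing the cobracket from the linking of
endpoints of arcs is due to Chas \cite{Ch}, and Yamamoto \cite{Y} does it with
arc diagrams of words. Our Lemma~\ref{count} is a count of this kind. The
passage from the powers of one simple loop to its logarithm, including the
operator $D$ of \S\ref{prel} up to sign, is from \cite{FKK}. What we add is
that this passage can be made in all the factors of a product at once, and
that this gives the whole theorem.

The formula printed in \cite{K} has two wrong signs and is false as it stands.
We prove it with these signs corrected, for any number of boundary components
and all words. Remark~\ref{sign} gives a counterexample to the printed
version.

\section{Statement of the Result}\label{SR}

We realize the genus $0$ surface $S=\Sigma_{0,n+1}$ in $\mathbb{C}$, with the
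usual orientation, as the closed disk with diameter $[0,n+1]$ minus the open
disks of radius $1/4$ centered at $1,\dots,n$. Its lower half
$S^-:=S\cap\{\mathrm{Im}\,z\leq 0\}$ is simply connected. Put $*:=0$ and
$\pi:=\pi_1(S,*)$. For $1\leq k\leq n$ and any $\rho\in(1/4,1/2)$, the loop
$\gamma_k$ runs in $S^-$ from $*$ to $k-\rho$, follows the upper semicircle to
$k+\rho$, and returns in $S^-$. Thus $\gamma_k$ goes around the $k$-th inner
boundary in its positive direction, and $\gamma_1\cdots\gamma_n$ is the outer
boundary in its negative direction. These are the standard free generators of
$\pi$ used in \cite{K}. Any such system is carried to this one by an
orientation-preserving diffeomorphism, so the model loses no generality.

Let $x_k\in H_1(S;\qq)$ be the class of $\gamma_k$, and let
$\TT=\qq\langle\!\langle x_1,\dots,x_n\rangle\!\rangle$ be the completed tensor
algebra, with the coproduct $\Delta$ and antipode $\iota$ for which each $x_k$
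is primitive. The \emph{standard group-like expansion} is the multiplicative
map $\theta^\std:\pi\to\TT$ with $\theta^\std(\gamma_k)=e^{x_k}$. Let $N(\TT)$
be $\TT$ modulo the closure of $\qq1+[\TT,\TT]$. Let $\qq\hat\pi'$ be the
vector space spanned by the free homotopy classes of loops, modulo the
constant loop. We write $|\ |'$ for both projections $\TT\to N(\TT)$ and
$\qq\pi\to\qq\hat\pi'$, so that $|1|'=0$.

The expansion identifies the completions of $\qq\pi$ and $\qq\hat\pi'$ along
the augmentation ideal with $\TT$ and $N(\TT)$ \cite{KK1}. The Turaev
cobracket, whose definition is recalled in \S\ref{prel}, extends continuously
to the completion \cite{KK2}. It thus becomes a map
$\delta^\std:N(\TT)\to N(\TT)\wotimes N(\TT)$.

Put $\alt(u\otimes v):=u\otimes v-v\otimes u$. As in \cite{K}, put
$$
K_{k,l}:=(1\wotimes\iota)\Delta
\Big(\epsilon_{kl}x_kx_l-\delta_{kl}\frac{x_k^2}{e^{-x_k}-1}\Big),
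$$
where $\delta_{kl}$ is the Kronecker delta, and $\epsilon_{kl}$ is $1$ for
$k>l$ and $0$ otherwise. Explicitly, with $X=x_k\otimes1$ and
$Y=1\otimes x_k$,
\begin{equation}\label{K}
K_{k,l}=\begin{cases}
0, & k<l,\\
(X-Y)^2/(1-e^{Y-X}), & k=l,\\
x_kx_l\otimes1-x_k\otimes x_l-x_l\otimes x_k+1\otimes x_lx_k, & k>l.
\end{cases}
\end{equation}

\begin{thm}[{\cite[Theorem 1.2]{K}, signs corrected}]\label{main}
For all $m\geq1$ and $k_1,\dots,k_m\in\{1,\dots,n\}$, the element
$\delta^\std(|x_{k_1}\cdots x_{k_m}|')$ is the image under
$\alt\circ(|\ |'\otimes|\ |')$ of
\begin{align*}
&\sum_{1\leq i<j\leq m}K_{k_i,k_j}\,
(x_{k_{j+1}}\cdots x_{k_m}x_{k_1}\cdots x_{k_{i-1}}
\otimes x_{k_{i+1}}\cdots x_{k_{j-1}})\\
&+\frac12\sum_{i=1}^m
x_{k_1}\cdots x_{k_{i-1}}x_{k_{i+1}}\cdots x_{k_m}\otimes x_{k_i}\\
&-\sum_{i=1}^m\sum_{q=1}^\infty\frac{B_{2q}}{(2q)!}
\sum_{p=0}^{2q-1}(-1)^p\binom{2q}{p}
x_{k_1}\cdots x_{k_{i-1}}x_{k_i}^p\,x_{k_{i+1}}\cdots x_{k_m}
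\otimes x_{k_i}^{2q-p}.
\end{align*}
\end{thm}

\begin{rem}\label{sign}
In \cite{K} the second and third lines carry the opposite signs. No sign
convention for $\delta$ accounts for this. Indeed, a spiral representative
gives
$$
\delta|\gamma_1^r|'
=-\sum_{0<j<r}\alt(|\gamma_1^{r-j}|'\otimes|\gamma_1^j|')=0
$$
for every $r\geq0$, so $\delta^\std(|x_1^2|')=0$ by continuity. Put
$A:=\alt(|x_1|'\otimes|x_1^2|')\neq0$, $X=x_1\otimes1$ and $Y=1\otimes x_1$.
For the word $x_1^2$, the degree $3$ parts of the three lines above are
$$
\tfrac1{12}(X-Y)^3,\qquad 0,\qquad -\tfrac16X(Y^2-2XY),
$$
with images $A/2$, $0$ and $-A/2$. These add up to $0$, whereas the printed
signs give $A$.

The discrepancy is one relative sign. If $K_{k,l}$ is replaced by $-K_{k,l}$,
as in the last display of the proof in \cite{K}, the printed formula computes
$-\delta^\std$.
\end{rem}

\section{Preliminaries}\label{prel}

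We recall the operation $\mu:\qq\pi\to\qq\pi\otimes\qq\hat\pi'$ of \cite{KK2},
with the conventions of \cite{K}. Slide the terminal point of each based loop
along the boundary, in the positive direction, to a point $*^+\neq*$. The
distance does not matter, and we take $*^+:=n+1$, reached along the lower half
of the outer circle. Represent $\gamma\in\pi$ by an immersed path from $*$ to
$*^+$ with only transverse double points. Then
\begin{equation}\label{mu}
\mu(\gamma):=-\sum_{t_1<t_2,\ \gamma(t_1)=\gamma(t_2)}
\varepsilon(\dot\gamma(t_1),\dot\gamma(t_2))\;
\gamma_{0t_1}\gamma_{t_21}\otimes|\gamma_{t_1t_2}|'.
\end{equation}
Here $\gamma_{tt'}$ is the restriction of $\gamma$ to $[t,t']$, and
$\varepsilon=\pm1$ is the orientation sign of the pair of vectors. The Turaev
cobracket is given by
\begin{equation}\label{delta}
\delta|\gamma|'=\alt\circ(|\ |'\otimes1)\,\mu(\gamma).
\end{equation}
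By \cite{KK2}, $\mu(\gamma)$ does not depend on the representative, and $\mu$
extends continuously to the completions. From now on we identify $\gamma_k$
with $e^{x_k}$, and denote the extension by
$\mu^\std:\TT\to\TT\wotimes N(\TT)$.

For $f\in\qq[[x]]$ define
$$
Df:=\frac{f(X)-f(Y)}{1-e^{Y-X}}\in\qq[[X,Y]].
$$
The numerator is divisible by $X-Y$, and the denominator is $X-Y$ times a
unit. Hence $D$ is well defined and linear. It lowers the order by at most one,
so it is continuous. For an integer $r\geq0$ we have the geometric series
\begin{equation}\label{geom}
D(e^{rx})=\sum_{\beta=1}^{r}e^{(r-\beta+1)X}e^{(\beta-1)Y}.
\end{equation}

Now fix $k_1,\dots,k_m\in\{1,\dots,n\}$ and $f_1,\dots,f_m\in\qq[[x]]$. Put
$a_i:=f_i(x_{k_i})$, and let $D_i\in\TT\wotimes\TT$ be the value of $Df_i$ at
$X=x_{k_i}\otimes1$, $Y=1\otimes x_{k_i}$. For $i<j$ put
$$
C_{ij}:=\begin{cases}
0, & k_i<k_j,\\
(a_i\otimes1-1\otimes a_i)D_j, & k_i=k_j,\\
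a_ia_j\otimes1-a_i\otimes a_j-a_j\otimes a_i+1\otimes a_ja_i, & k_i>k_j.
\end{cases}
$$
For $i\leq j$, the remaining factors are attached by the continuous linear map
$$
\Phi_{ij}(u\otimes v):=a_1\cdots a_{i-1}\,u\,a_{j+1}\cdots a_m
\otimes|v\,a_{i+1}\cdots a_{j-1}|',
$$
where $a_{i+1}\cdots a_{j-1}$ means $1$ if $j\leq i+1$. We shall prove the
following.

\begin{thm}\label{series}
For arbitrary power series $f_1,\dots,f_m$,
$$
\mu^\std(a_1\cdots a_m)
=\sum_{1\leq i<j\leq m}\Phi_{ij}(C_{ij})-\sum_{i=1}^m\Phi_{ii}(D_i).
$$
\end{thm}

\begin{proof}[Deduction of Theorem \ref{main}]
Take $f_1=\dots=f_m=x$. Then $C_{ij}=K_{k_i,k_j}$ by \eqref{K}, and
$$
Dx=\frac{X-Y}{1-e^{Y-X}}
=1+\frac{X-Y}{2}+\sum_{q=1}^\infty\frac{B_{2q}}{(2q)!}(X-Y)^{2q}.
$$
Since $|1|'=0$, the map $\Phi_{ii}$ kills the monomials not containing $Y$.
Therefore
\begin{multline}\label{mustd}
\mu^\std(x_{k_1}\cdots x_{k_m})=\sum_{i<j}\Phi_{ij}(K_{k_i,k_j})\\
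+\sum_{i}\Phi_{ii}\Big(\frac12\,(1\otimes x_{k_i})
-\sum_{q=1}^\infty\frac{B_{2q}}{(2q)!}\sum_{p=0}^{2q-1}(-1)^p\binom{2q}{p}
x_{k_i}^p\otimes x_{k_i}^{2q-p}\Big).
\end{multline}
Apply \eqref{delta}, and in the terms with $i<j$ move
$x_{k_1}\cdots x_{k_{i-1}}$ cyclically to the end of the first tensor factor.
This gives Theorem~\ref{main}.
\end{proof}

Formula \eqref{mustd} is \cite[Theorem 2.2]{K} with the same two signs
corrected. For $m=1$ it agrees, signs included, with the value of
$\mu(\log\gamma)$ found in \cite[\S4]{FKK}.

\section{Proof of the Result}

It remains to prove Theorem~\ref{series}. We first compute $\mu$ on a positive
word $w=\gamma_{l_1}\cdots\gamma_{l_M}$. For $0\leq p\leq q\leq M$, cutting $w$
after its $p$-th and $q$-th letters gives
$$
c(p,q):=\gamma_{l_1}\cdots\gamma_{l_p}\gamma_{l_{q+1}}\cdots\gamma_{l_M}
\otimes|\gamma_{l_{p+1}}\cdots\gamma_{l_q}|'.
$$
Note that $c(p,p)=0$. We write $[P]$ for $1$ if the statement $P$ is true, and
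for $0$ otherwise.

\begin{lem}\label{count}
We have
\begin{align*}
\mu(w)=\sum_{1\leq s<t\leq M}\Big(
&[l_s\geq l_t]\,\big(c(s,t-1)-c(s-1,t-1)\big)\\
&-[l_s>l_t]\,\big(c(s,t)-c(s-1,t)\big)\Big).
\end{align*}
\end{lem}

\begin{proof}
Choose radii $1/4<\rho_1<\dots<\rho_M<1/2$ and put
$$
u_s:=l_s-\rho_s,\qquad v_s:=l_s+\rho_s\qquad(1\leq s\leq M),
$$
together with $v_0:=0=*$ and $u_{M+1}:=n+1=*^+$. Let $U_s$ be the upper
semicircle from $u_s$ to $v_s$, and $L_p$ the lower semicircle from $v_p$ to
$u_{p+1}$. Two distinct circles centered on the real axis cross exactly when
their real points interlace, and then they cross once in each half plane.
Hence these arcs avoid the holes, and the $U_s$ are pairwise disjoint. As
$S^-$ is simply connected, the path $L_0U_1L_1\cdots U_ML_M$ represents $w$.
Its self-intersections are the crossings of $L_p$ with $L_q$ for $p<q$, and
such a crossing contributes $-\varepsilon(L_p,L_q)\,c(p,q)$ to \eqref{mu}.
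(Any triple points are removed by a small perturbation, which changes none of
these contributions.)

Let $L$ and $L'$ be lower semicircles from $y$ to $z$ and from $y'$ to $z'$,
with four distinct endpoints, and set $\varepsilon(L,L')=0$ if they are
disjoint. Then
$$
-\varepsilon(L,L')=\big([z>y']-[y>y']\big)-\big([z>z']-[y>z']\big).
$$
Indeed, reversing $L$ changes the sign of both sides, so we may assume $y<z$.
The half disk bounded by $L$ then lies to the left of $L$. Both sides are $1$
if $L'$ leaves this half disk, $-1$ if $L'$ enters it, and $0$ otherwise.
Consequently
\begin{align*}
\mu(w)=\sum_{0\leq p<q\leq M}\big(&[u_{p+1}>v_q]-[v_p>v_q]\\
&-[u_{p+1}>u_{q+1}]+[v_p>u_{q+1}]\big)\,c(p,q).
\end{align*}
The brackets $[v_0>\,\cdot\,]$, $[\,\cdot\,>u_{M+1}]$ and $[u_s>v_s]$ vanish.
Every other bracket compares an endpoint of some $U_s$ with an endpoint of some
$U_t$, where $s<t$. Collecting terms by $(s,t)$, and using $c(s,s)=0$ when
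$t=s+1$, we get
\begin{align*}
\mu(w)=\sum_{1\leq s<t\leq M}\big(&[u_s>v_t]\,c(s-1,t)-[v_s>v_t]\,c(s,t)\\
&-[u_s>u_t]\,c(s-1,t-1)+[v_s>u_t]\,c(s,t-1)\big).
\end{align*}
Since $\rho_s<\rho_t<1/2$, the first two brackets equal $[l_s>l_t]$ and the
last two equal $[l_s\geq l_t]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{series}]
Both sides are multilinear and continuous in $(f_1,\dots,f_m)$. The
exponentials $e^{rx}$, $r=0,1,2,\dots$, span a dense subspace of $\qq[[x]]$,
because their span contains $(e^x-1)^d=x^d+\cdots$ for every $d\geq0$. So we
may assume $f_i=e^{r_ix}$, that is, $a_i=\gamma_{k_i}^{r_i}$ with integers
$r_i\geq0$.

Apply Lemma~\ref{count} to $w=a_1\cdots a_m$, and call $a_i$ the $i$-th block
of $w$. Fix $i\leq j$, and consider the terms in which $s$ is the $\alpha$-th
letter of the $i$-th block and $t$ is the $\beta$-th letter of the $j$-th
block. Write $b(\alpha,\beta)$ for the corresponding $c(s,t)$, allowing
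$\alpha=0$ or $\beta=0$ for a cut at the start of a block. For $i<j$, the
cyclic invariance of $|\ |'$ gives
$$
b(\alpha,\beta)=\Phi_{ij}\big(\gamma_{k_i}^{\alpha}\gamma_{k_j}^{r_j-\beta}
\otimes\gamma_{k_j}^{\beta}\gamma_{k_i}^{r_i-\alpha}\big).
$$
If $k_i<k_j$ there is no contribution. In the other cases the sum over
$\alpha$ telescopes.

\smallskip
(i) Let $i<j$ and $k_i>k_j$. The sum over $\beta$ telescopes as well, and
leaves
$$
b(r_i,0)-b(0,0)-b(r_i,r_j)+b(0,r_j)=\Phi_{ij}(C_{ij}).
$$

(ii) Let $i<j$ and $k_i=k_j=k$. We are left with
\begin{multline*}
\sum_{\beta=1}^{r_j}\big(b(r_i,\beta-1)-b(0,\beta-1)\big)\\
=\Phi_{ij}\Big((a_i\otimes1-1\otimes a_i)
\sum_{\beta=1}^{r_j}\gamma_k^{r_j-\beta+1}\otimes\gamma_k^{\beta-1}\Big),
\end{multline*}
which is $\Phi_{ij}(C_{ij})$ by \eqref{geom}.

\smallskip
(iii) Let $i=j$ and $k=k_i$. Now $\alpha$ runs from $1$ to $\beta-1$, and
$b(\beta-1,\beta-1)=0$. We are left with
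$$
-\sum_{\beta=1}^{r_i}b(0,\beta-1)
=-\Phi_{ii}\Big(\sum_{\beta=1}^{r_i}
\gamma_k^{r_i-\beta+1}\otimes\gamma_k^{\beta-1}\Big),
$$
which is $-\Phi_{ii}(D_i)$ by \eqref{geom}.

\smallskip
Summing over all $i\leq j$ proves Theorem~\ref{series}, and with it
Theorem~\ref{main}.
\end{proof}

\end{document}
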